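\documentclass[times,sort&compress,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\begin{frontmatter}
\title{Order statistics of samples with limited independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine how far the expectation of an order statistic can move when a sample of size $n$ is only $k$-wise independent, a problem that goes back to Mallows and Kemperman. For $k\ge4$, the answer is found up to absolute constants, uniformly in $n$, $k$ and the rank. In particular, the largest bias of the median has order $n^{-3/4}k^{-1/4}$ for $4\le k\le cn$. For $k=2$, we obtain the asymptotics with sharp constants at all ranks. The same asymptotics hold for $k=3$ away from the extreme ranks. The results extend to sample quantiles from general distributions.
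\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $U_1,\dots,U_n$ be standard uniform random variables that are \emph{$k$-wise independent}, meaning that any $k$ of them are independent, where $2\le k\le n$. Denote their order statistics by $U_{1:n}\le\dots\le U_{n:n}$. Under full independence, $\E U_{r:n}=r/(n+1)$. Our aim is to find
\[
 \Delta_k(r,n):=n\,\sup\Big\{\E U_{r:n}-\frac{r}{n+1}\Big\},
\]
where the supremum is over all $k$-wise independent uniform samples. Replacing $U_i$ by $1-U_i$ shows that the corresponding infimum is $-\Delta_k(n+1-r,n)$, so it needs no separate treatment.

We begin by restating the constraint in terms of the ordered sample.

\begin{theorem}\label{thm:label}
Random variables $V_1\le\dots\le V_n$ are distributed as the order statistics of a $k$-wise independent uniform sample if and only if
\begin{equation}\label{eq:fact}
 \E\sum f(V_{i_1},\dots,V_{i_k})=\frac{n!}{(n-k)!}\int_{[0,1]^k}f
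\end{equation}
for all bounded measurable $f$, the sum being over distinct indices. In particular, split $[0,1]$ into finitely many intervals, called cells, choose random cell counts with sum $n$, and fill the cells with independent uniform points. Then \eqref{eq:fact} holds if the mixed moments of the counts up to order $k$ are those of the multinomial distribution.
\end{theorem}
\begin{proof}
The sum in \eqref{eq:fact} does not depend on the labelling, which gives necessity. Conversely, permute $V_1,\dots,V_n$ uniformly at random. The result is exchangeable, and \eqref{eq:fact} says that any $k$ of its components are uniform on $[0,1]^k$. In the last statement, the conditional expectation of the sum given the counts is a polynomial of degree at most $k$ in the counts, and multinomial counts produce an independent sample.
\end{proof}

Random permutation is a standard way to pass from ordered to exchangeable vectors, see e.g.\ \cite[Theorem 1]{AMZ}. When only the marginals are prescribed, the extremal laws of order statistics are well understood \cite{LR,CG,Ry,LSW}. Mallows \cite{Ma} raised the problem under pairwise independence and studied samples of size three. Kemperman \cite{Ke} considered general $n$ and $k$. He bounded $\prob(U_{r:n}\le t)$ at each fixed $t$ by solving a moment problem, and integrated these bounds; see also \cite{Ok,Ry}. The dependence on $k$ of the pointwise bounds is studied in \cite{BGP,DGJSV}. For a central rank and fixed $k$, this method bounds the bias by a multiple of $n^{-1/2}$. The extremal sample changes with $t$, however, and the method does not show whether this order is attained.

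We show that it is not. Write
\[
 \sigma^2:=r(n-r)/n .
\]
Our results are
\begin{align}
 1+\Delta_k(r,n)&\asymp 1+(\sigma^2/k)^{1/4},\qquad k\ge4,\label{eq:main4}\\
 \Delta_2(r,n)&=\Big(\frac1{\sqrt{2\pi}}+o(1)\Big)\sigma^{1/2}\log(1+\sigma)+\log\frac nr+O(1).\label{eq:main2}
\end{align}
The constants in \eqref{eq:main4} are absolute. In \eqref{eq:main2}, $o(1)$ refers to $\sigma\to\infty$, and both error terms are uniform in $r$ and $n$. Moreover, $\Delta_3\sim\Delta_2$ whenever $\sigma\to\infty$ and $\log(n/r)=o(\sigma^{1/2}\log\sigma)$. The solution is asymptotic: we do not find exact values for finite $n$, the sharp constants for $k\ge4$, or the behaviour of $\Delta_3$ outside the stated range.

Section~\ref{sec:count} collects estimates for the counting process of the sample. In Section~\ref{sec:four}, we prove \eqref{eq:main4}. The upper bound for $k=2$ is derived in Section~\ref{sec:pair}, and samples that attain it asymptotically are constructed in Section~\ref{sec:extremal}. Section~\ref{sec:ex} contains examples, and Section~\ref{sec:gen} treats general marginals.

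\section{The counting process}\label{sec:count}

The letters $c$ and $C$ denote positive absolute constants that may change from line to line. We write $\E_0$ and $\prob_0$ when the sample is fully independent.

Let $N(t)$ be the number of points $nU_i$ in $[0,t]$ if $0\le t\le n$, and let $N(t)=t$ otherwise. Put
\[
 X(t):=N(t)-t,\qquad \xi(y):=\inf\{t:N(t)\ge y\}.
\]
Pairwise independence excludes ties, so $0\le N(\xi(y))-y\le1$ for all $y$. Furthermore, $|\E_0\xi(y)-y|\le1$. For the fixed rank $r$, let
\[
 \tau:=\xi(r)=nU_{r:n},\qquad D:=\tau-r,\qquad G:=X(r),\qquad Z(x):=X(r+x)-G .
\]
Then $\E G=0$, and $N(\tau)=r$ gives
\begin{equation}\label{eq:id}
 D+G=-Z(D).
\end{equation}
The supremum of $\E D$ differs from $\Delta_k(r,n)$ by less than one. For independent samples, \eqref{eq:id} is the remainder in the Bahadur representation \cite{Ba,Ki}.

A polynomial of degree at most $k$ in the increments of $X$ has the same expectation under $\E$ and $\E_0$. In particular, $\E(\int f\diff X)^2=\|f-\bar f\|^2$ for $f\in L^2[0,n]$ with average $\bar f$. The variance of $X(r+x)$ differs from $\sigma^2$ by at most $|x|$, and $\sigma^2\le\min\{r,n-r\}$. For $x>0$, the event $D>x$ implies $X(r+x)<-x$, and $D<-x$ implies $X(r-x)\ge x$. Hence
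\begin{align}
 \prob(\pm D>x)&\le(\sigma^2+x)/x^2,\label{eq:tail2}\\
 \prob(|D|>x)&\le C(\sigma^4x^{-4}+x^{-2}),\qquad k\ge4,\ x\ge1.\label{eq:tail4}
\end{align}
We also use standard estimates for a binomial variable $Y$ with mean $\mu$ and variance $s^2$. First, $\|Y-\mu\|_q\le C(s\sqrt q+q)$ for $q\ge2$. Second, if $s\ge1$, then
\begin{equation}\label{eq:binom}
 cs^{-1}e^{-C(i-\mu)^2/s^2}\le\prob(Y=i)\le Cs^{-1}e^{-c|i-\mu|/s},
\end{equation}
where the lower bound is asserted for integers with $|i-\mu|\le s^2/2$.

For an interval $I$, denote $\omega(I):=\sup_{s,t\in I}|X(t)-X(s)|$. Part (i) below is the Rademacher--Menshov inequality with its sharp constant, see \cite{Be}; the factorization in its proof is the one used in \cite{FHU}. Part (ii) is dyadic chaining.

\begin{lemma}\label{lem:max}
Let $I=[t,t+\lambda]$ with $\lambda\ge1$.
\begin{itemize}
\item[(i)] We have $\big\|\sup_{s\in I}|X(s)-X(t)|\big\|_2\le\sqrt\lambda\,\big((2\pi)^{-1}\log\lambda+C\big)$.
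\item[(ii)] There is a polynomial $H_I\ge1$ of degree four in the increments of $X$ on $I$ such that $\omega(I)^4\le C\lambda^2H_I$. It satisfies $\E H_I\le C$ if $k\ge4$, and $\|H_I\|_2\le C$ if $k\ge8$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $N$ is monotone, restricting $X$ to a grid changes the supremum in (i) by at most the mesh, and $\omega(I)$ by at most twice the mesh.

(i) Split $I$ into $m=\lceil\sqrt\lambda\rceil$ equal parts, with increments $Y_1,\dots,Y_m$. Let $c_j=4^{-j}\binom{2j}j$ be the coefficients of $(1-z)^{-1/2}$. Since $c_j^2\le1/(\pi j)$, we have $\gamma:=\sum_{j<m}c_j^2\le\pi^{-1}\log m+C$. Put $V_i=\sum_{j\le i}c_{i-j}Y_j$. Then $\E V_i^2\le\gamma\lambda/m$ and $Y_1+\dots+Y_l=\sum_{i\le l}c_{l-i}V_i$. The squares of all these partial sums are at most $\gamma\sum_iV_i^2$, whose expectation is at most $\gamma^2\lambda$.

(ii) Let $\mathcal D_i$ be the partition of $I$ into $2^i$ equal parts, for those $i\ge0$ with $2^{-i}\lambda\ge1$. Write $X(J)$ for the increment over $J$. Then $\omega(I)\le4+2\sum_i\max_{J\in\mathcal D_i}|X(J)|$. By H\"older's inequality we may take
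\begin{equation}\label{eq:H}
 H_I:=1+\lambda^{-2}\sum_i2^{i/2}\sum_{J\in\mathcal D_i}X(J)^4 .
\end{equation}
The moment bounds follow from $\|X(J)\|_q\le C|J|^{1/2}$ for $q=4,8$ and $q\le k$.
\end{proof}

\section{Independence of order at least four}\label{sec:four}

For the lower bound, we perturb the independent sample by a function that no $k$ observations can detect. Its main ingredient is a localized finite difference, as in the dual polynomials of approximation theory, compare \cite{Sp}.

\begin{theorem}\label{thm:low4}
If $2\le k\le c\sigma^2$, then $\Delta_k(r,n)\ge c(\sigma^2/k)^{1/4}$.
\end{theorem}
\begin{proof}
Let $K=4k$ and $h=\lfloor c_1\sigma/\sqrt k\rfloor$, with a small absolute constant $c_1$ fixed below. By taking $c$ small in the hypothesis, we may assume that $h\ge64$, that $k\le\sigma^2$, and that $\sigma$ is large.

The function
\[
 q(x):=\frac{\sin\big((2k+1)\arcsin(x/K)\big)}{(2k+1)x/K},\qquad |x|\le K,
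\]
is a polynomial of degree $2k$, with $q(0)=1$ and $|q(x)|\le2/|x|$. For $|i|\le K$, put
\[
 \alpha_i:=(-1)^i\binom{2K}{K+i}\binom{2K}{K}^{-1}q(i)^2 .
\]
Then $\alpha_0=1$ and $|\alpha_i|\le C(1+i^2)^{-1}e^{-i^2/(2K)}$. Define $\nu$ on the integers by $\nu(\rho)=\alpha_i$ if $2hi<\rho\le2h(i+1)$ with $|i|\le K$, and by zero elsewhere. A difference of order $2K=8k$ annihilates polynomials of degree $5k$. Therefore,
\begin{equation}\label{eq:nu}
 \sum_\rho\nu(\rho)P(\rho)=0\quad\text{for all polynomials $P$ of degree at most $k$.}
\end{equation}

For $0\le j<\sigma/h$, let $t_j=r+jh$ and $I_j=(t_j,t_j+h]$. Put $A_j=N(t_j)$. Let $M_j$ be the number of points in $I_j$, and $B_j$ the number in its left half. Set
\[
 s_j:=\sign(M_j-2B_j)\,\one\{h/2\le M_j\le2h\}.
\]
Under $\prob_0$, given $M_j=m\in[h/2,2h]$, the variable $A_j$ is binomial. Its mean is within $2\sigma$ of $r$, and its variance lies in $[\sigma^2/2,2\sigma^2]$. Denote its probability mass function by $\pi_{j,m}$. On the support of $\nu$ we have $|\rho|\le10c_1\sigma^2$. If $c_1$ is small, \eqref{eq:binom} thus yields, for $2hi<\rho\le2h(i+1)$ and $|i|\le K$,
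\[
 \sigma\pi_{j,m}(r-\rho)\ge c\,e^{-Ch^2i^2/\sigma^2}\ge c\,e^{-i^2/(2K)} .
\]
Define
\[
 \varphi:=\sum_{j:\,s_j\ne0}\frac{s_j\,\nu(r-A_j)}{\sigma\,\pi_{j,M_j}(A_j)} .
\]
The $j$th term is at most $C(1+i^2)^{-1}$ in absolute value if $2hi<r-A_j\le2h(i+1)$. Between successive indices with $s_j\ne0$, the count $A_j$ grows by at least $h/2$, so each $i$ occurs at most four times. Hence $|\varphi|\le C_0$ for an absolute constant $C_0$.

Let $f$ be a bounded function of at most $k$ observations. Condition on the labels and positions of the points in $I_j$, which determine $s_j$ and $M_j$. Given also $A_j=a$, the labels to the left of $I_j$ form a uniform $a$-subset of the remaining labels. The conditional expectation of $f$ is therefore a polynomial in $a$ of degree at most $k$. By \eqref{eq:nu}, $\E_0(\varphi f)=0$. Thus $1+\varphi/C_0$ is the density of a $k$-wise independent uniform sample, and $\Delta_k(r,n)\ge\E_0(\varphi\tau)/C_0$.

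It remains to estimate $e_j(m,\rho):=\E_0(s_j\tau\mid M_j=m,A_j=r-\rho)$ for $h/2\le m\le2h$. If $\rho\notin[1,m]$, then $\tau$ lies outside $I_j$, and $e_j(m,\rho)=0$ by the symmetry of $s_j$. If $\rho\in[1,m]$, then $\nu(\rho)=1$. In this case let $u(b)$ be the conditional mean of $\tau$ given in addition $B_j=b$. It is nonincreasing in $b$, so
\[
 e_j(m,\rho)=\sum_{b<m/2}2^{-m}\binom mb\big(u(b)-u(m-b)\big)
\]
has nonnegative terms. If $h/16\le\rho\le h/8$ and $b\ge m/4$, then $u(b)=t_j+h\rho/(2b+2)$. Consequently, $u(b)-u(m-b)\ge c(m-2b)$ for $m/4\le b<m/2$, and $e_j(m,\rho)\ge c\sqrt h$ for these $\rho$. Since $\prob_0(h/2\le M_j\le2h)\ge1/2$, summing over $j$, $m$ and $\rho$ gives
\[
 \E_0(\varphi\tau)\ge c\,\frac\sigma h\cdot\frac1\sigma\cdot h\sqrt h=c\sqrt h.\qedhere
\]
\end{proof}

For bounded $k\ge4$, the matching upper bound is immediate. Let $R_0=1+\sigma$. Splitting the range of $|D|$ at the points $R=2^iR_0$, $i\ge0$, and using \eqref{eq:id}, \eqref{eq:tail4} and Lemma~\ref{lem:max}(ii), we obtain
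\begin{equation}\label{eq:crude}
 |\E D|\le\E|Z(D)|\le C\sqrt{R_0}+C\sum_R\sqrt R\;\prob(|D|>R)^{3/4}\le C\sqrt{1+\sigma}.
\end{equation}

To gain the factor $k^{-1/4}$, assume in the next two lemmas that $k_0\le k\le\sigma^2/100$, and put $m=\lfloor k/2\rfloor$. The binomial moment bound provides $C_1\ge1$ such that $\|X(r+x)\|_{2m}\le C_1\sigma\sqrt k$ for $|x|\le\sigma^2/2$. Let
\[
 A:=6eC_1,\qquad k_0:=A^2,\qquad \ell:=A\sigma/\sqrt k,\qquad L:=\sigma\sqrt k .
\]
Then $1\le\ell\le\sigma\le L\le\sigma^2/10$ and $L/\ell\le k$. A function is called \emph{band-limited} if it is bounded and its Fourier transform is supported in $[-1,1]$. Fix an even band-limited probability density $w$ in the Schwartz class. The first lemma follows the Taylor expansion method of \cite{KNW}.

\begin{lemma}\label{lem:taylor}
Let $f$ be band-limited, let $V$ be a convex combination of variables $X(r+x)$ with $|x|\le\sigma^2/2$, and let $H$ be a polynomial of degree at most four in the increments of $X$. Then, for $z\in\R$ and $h\ge\ell$,
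\[
 \big|\E Hf(z+V/h)-\E_0Hf(z+V/h)\big|\le2^{1-m}\|f\|_\infty\|H\|_2 .
\]
\end{lemma}
\begin{proof}
By Bernstein's inequality, all derivatives of $f$ are bounded by $\|f\|_\infty$. Expand $f$ at $z$ to degree $m-1$. After multiplication by $H$, the polynomial part has degree at most $k$, so its two expectations agree. Under either law, the remainder has $L^2$-norm at most
\[
 \|f\|_\infty\,(C_1\sigma\sqrt k/\ell)^m/m!\le\|f\|_\infty\big(eC_1k/(Am)\big)^m\le2^{-m}\|f\|_\infty .
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

The second lemma says that $X$ is not unusually rough near the random point $\tau$.

\begin{lemma}\label{lem:osc}
For all $h\ge\ell$, we have $\E\,\omega([\tau-h,\tau+h])\le C\sqrt h$.
\end{lemma}
\begin{proof}
For integer $j$, let $s_j=r+(j-1)h$ and $I_j=[s_j,s_j+3h]$. One of these intervals contains $[\tau-h,\tau+h]$. If $R\ge h$, then at most $CR/h$ of them are relevant on the event $|D|\le2R$. By Lemma~\ref{lem:max}(ii), the largest of their oscillations has $L^4$-norm at most $C(R/h)^{1/4}\sqrt h$. By \eqref{eq:tail4}, the event $|D|>R_0$, where $R_0\ge h$, thus contributes at most
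\[
 C\sqrt h\sum_{R=2^iR_0,\ i\ge0}(R/h)^{1/4}\big(\sigma^3R^{-3}+R^{-3/2}\big).
\]
If $h\ge\sigma$, taking $R_0=h$ proves the lemma. If $h<\sigma$, take $R_0=L$. The displayed expression is again at most $C\sqrt h$, since $L/h\le k$ and $\sigma/L=k^{-1/2}$. There remain the at most $Ck$ indices with $|jh|\le L+h$. For them, $I_j$ is within distance $\sigma^2/2$ of $r$.

Let $v$ be the convolution of $w$ with $(1+x^2)^{-1}$. It is band-limited, and $v(x)\asymp(1+x^2)^{-1}$. If $\tau\in I_j$, then $|N(s_j)-r|\le3h+\omega(I_j)$. With $v_j:=v((N(s_j)-r)/h)$, it follows that
\[
 \omega(I_j)\one\{\tau\in I_j\}\le C\,\omega(I_j)\big(1+\omega(I_j)^2/h^2\big)v_j\le C\sqrt h\,H_{I_j}v_j .
\]
By Lemma~\ref{lem:taylor}, replacing $\E$ with $\E_0$ changes $\sum_j\E H_{I_j}v_j$ by at most $Ck2^{-m}\le C$.

Under $\prob_0$, given $N(s_j)$, the number of points in an interval $J\subset I_j$ is binomial with mean $|J|\,(1-X(s_j)/(n-s_j))$. Here $n-s_j\ge\sigma^2/2$ and $|J|\le3\sigma$. For $|J|\ge1$, the conditional fourth moment of $X(J)$ is therefore at most $C|J|^2(1+|X(s_j)|/\sigma)^4$. By \eqref{eq:H}, the conditional mean of $H_{I_j}$ is at most $C(1+|X(s_j)|/\sigma)^4$. Now \eqref{eq:binom} yields
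\[
 \sum_j\E_0H_{I_j}v_j\le C\sum_{i\in\mathbb Z}v\Big(\frac{i-r}h\Big)\sum_j\frac{e^{-c|i-s_j|/\sigma}}{\sigma}\le\frac Ch\sum_{i\in\mathbb Z}v\Big(\frac{i-r}h\Big)\le C.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:up4}
If $k\ge4$, then $\Delta_k(r,n)\le C+C(\sigma^2/k)^{1/4}$.
\end{theorem}
\begin{proof}
Since $\Delta_k$ is nonincreasing in $k$, and in view of \eqref{eq:crude}, we may assume that $k_0\le k\le\sigma^2/100$. We compare $D$ with a signed average over nearby ranks. The function $a(u):=u\,w(u-1)$ is band-limited, has integral one, and has the sign of $u$. Put
\[
 d(y):=\xi(y)-y,\qquad S:=G+\int a(u)\,d(r+\ell u)\diff u .
\]
Note that $|\E_0S|\le C$. Since $\xi$ is monotone,
\[
 D+G-S=\int|a(u)|\big(\ell|u|-|\xi(r+\ell u)-\tau|\big)\diff u .
\]
The bracket has absolute value $|d(r+\ell u)-d(r)|$, and $|d(y)+X(\xi(y))|\le1$. If the bracket is positive, then $\xi(r+\ell u)$ is within $\ell|u|$ of $\tau$. In all cases the bracket is thus at most $1+\omega([\tau-h,\tau+h])$, where $h=\ell(1+|u|)$. Lemma~\ref{lem:osc} gives $\E D\le\E S+C\sqrt\ell$. It remains to show that $|\E S-\E_0S|\le C\sqrt\ell$.

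Let $F(z)=\int_z^\infty a$. We have $d(y)+G=\int(\one\{N(t)<y\}-\one\{t+G<y\})\diff t$, and so $S=\int\Gamma(x)\diff x$ with
\[
 \Gamma(x):=F\Big(\frac{x+G+Z(x)}\ell\Big)-F\Big(\frac{x+G}\ell\Big)
 =-\frac{Z(x)}\ell\int_0^1a\Big(\frac{x+G+\theta Z(x)}\ell\Big)\diff\theta .
\]
For $|x|\le L$, apply Lemma~\ref{lem:taylor} with $H=Z(x)$ and $V=G+\theta Z(x)$. This range contributes at most $C2^{-m}L^{3/2}/\ell\le C2^{-m}k^{3/2}\sqrt\ell\le C\sqrt\ell$ to $|\E S-\E_0S|$.

For $|x|>L$, we bound $\E|\Gamma(x)|$ using only four moments, so the bound also holds for $\E_0$. Let $\mathcal B_x$ be the event that $|G|$ or $|X(r+x)|$ exceeds $|x|/2$. Outside $\mathcal B_x$, the decay of $a$ gives $|\Gamma(x)|\le C|Z(x)|\,\ell^2|x|^{-3}$. This contributes at most $C\ell^2L^{-3/2}\le C\sqrt\ell$.

If $L<|x|\le\sigma^2$, then $\prob(\mathcal B_x)\le C\sigma^4x^{-4}$. By H\"older's inequality, $\E(|\Gamma(x)|;\mathcal B_x)\le C\ell^{-1}|x|^{1/2}\sigma^3|x|^{-3}$. This integrates to at most $C\sigma^3\ell^{-1}L^{-3/2}\le C\sqrt\ell$. Finally, if $|x|>\sigma^2$, then $\prob(\mathcal B_x)\le Cx^{-2}$ and $|\Gamma|\le C$, which contributes at most $C$.
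\end{proof}

Theorems~\ref{thm:low4} and~\ref{thm:up4}, together with $\Delta_k\ge0$, prove \eqref{eq:main4}.

\section{The upper bound under pairwise independence}\label{sec:pair}

With only two moments, the sample can be rough exactly where $\tau$ falls. The gain from this is larger when the law of $\tau$ is more spread out, but the spread is limited by the variance of $G$. Balancing the two effects produces the constant in \eqref{eq:main2}.

\begin{theorem}\label{thm:up2}
For each $\eps>0$, there is $C_\eps$ such that, for all $r$ and $n$,
\[
 \Delta_2(r,n)\le\big((2\pi)^{-1/2}+\eps\big)\sigma^{1/2}\log(1+\sigma)+\log(n/r)+C_\eps .
\]
\end{theorem}
\begin{proof}
The case $r=n$ is trivial. Otherwise, integrating \eqref{eq:tail2} over $\sigma^2\le x\le n-r$ gives $\E(D-\sigma^2)_+\le1+\log(n/r)$. This settles the case of bounded $\sigma$, so let $\sigma\to\infty$. By \eqref{eq:tail2}, $\prob(\pm D>\sigma^2)\le2/\sigma^2$, whence $|\E(G;|D|\le\sigma^2)|\le2$. Together with \eqref{eq:id},
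\[
 \E D\le\E\big(|Z(D)|;\,|D|\le\sigma^2\big)+\log(n/r)+5 .
\]
Fix a large integer $K$. By \eqref{eq:tail2} and Lemma~\ref{lem:max}(i), the range $K\sigma\le|D|\le\sigma^2$ contributes at most
\[
 C\sum_{R=2^iK\sigma,\ i\ge0}(\sigma/R)\sqrt R\,\log\sigma\le CK^{-1/2}\sigma^{1/2}\log\sigma .
\]
Split $[-K\sigma,K\sigma)$ into intervals $J_i$ of length $\delta\sigma$, where $\delta=1/K$. Let $x_i\sigma$ be the left endpoint of $J_i$, and put $p_i=\prob(D\in J_i)$. Since $\|Z(x_i\sigma)\|_2\le\sqrt{K\sigma}$, Lemma~\ref{lem:max}(i) gives
\[
 \E\big(|Z(D)|;\,|D|<K\sigma\big)\le\frac{\sigma^{1/2}\log\sigma}{2\pi}\sum_i\sqrt{p_i\delta}+O(\sigma^{1/2}),
\]
where the last term depends on $K$. The same lemma and \eqref{eq:id} show that $\|D\one\{|D|<K\sigma\}\|_2\le\sigma+o(\sigma)$. Hence $\sum_ip_ix_i^2\le(1+\delta)^2+o(1)$, and
\begin{equation}\label{eq:CS}
 \Big(\sum_i\sqrt{p_i\delta}\Big)^2\le\sum_ip_i(1+x_i^2)\,\sum_i\frac\delta{1+x_i^2}\le\big(1+(1+\delta)^2+o(1)\big)(\pi+\delta).
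\end{equation}
The right-hand side is arbitrarily close to $2\pi$ for large $K$ and $\sigma$.
\end{proof}

\section{Asymptotically extremal samples}\label{sec:extremal}

The next lemma turns a prescribed fluctuation of the cell counts into an exactly $3$-wise independent sample. Split $[0,n]$ at integers $0=t_0<\dots<t_m=n$. Let $b_j=t_j-t_{j-1}$ and $B=\min_jb_j$. Let $\Sigma$ be the covariance matrix of the multinomial cell counts, and $\kappa$ their tensor of third central moments. The rounding step in the proof is known as dithering \cite{WLVW}.

\begin{lemma}\label{lem:complete}
For each $\eta\in(0,1)$, there is $\beta>0$ with the following property. Suppose that $\log(2m)\le\beta B$. Let $y$ be a centred random vector with $\sum_jy_j=0$, $|y_j|\le\beta b_j$ and $\Cov y\preceq\Sigma$. Then there are a $3$-wise independent uniform sample and an event $\mathcal G$ of probability $1-\eta$, independent of $y$, on which
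\[
 |X(t_i)-(y_1+\dots+y_i)|\le2,\qquad i=1,\dots,m .
\]
Given $\mathcal G$ or its complement, and given the counts, the points are independent and uniform in their cells.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:label}, we need a vector $Y$ of deviations of the counts from $b$ whose first three moments are $0$, $\Sigma$ and $\kappa$.

To round a real vector with sum zero, replace each of its first $m-1$ partial sums $s$, independently, by the integer $i$ with probability $\psi(i-s)$. Here $\psi$ is the density of a sum of four independent uniform variables on $[-1/2,1/2]$. Its Fourier transform has zeros of order four at the nonzero multiples of $2\pi$. By Poisson summation, these probabilities sum to one, and the error has moments $0$, $1/3$, $0$ for every $s$. Its absolute value is at most $2$. Thus rounding a centred vector preserves its first and third moments and adds a fixed covariance $R$, where
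\[
 f^\top Rf=\tfrac13\sum_{j<m}(f_j-f_{j+1})^2\le\frac4{3B}\,f^\top\Sigma f .
\]

Choose an integer $T\ge6/\eta$. We take $\beta\le1/(2T)$ so small that also $B\ge\max\{8,T\}$. Let $Y$ be a mixture of four centred components.
\begin{enumerate}
\item With probability $q_1=1-\eta$, use the rounded vector $y$. This defines $\mathcal G$.
\item With probability $q_2=q_1/T^3$, use the rounded vector $-Ty$.
\item Divide the $n$ points into $\lfloor n/T\rfloor$ groups of size $T$ and singletons, and denote the group sizes by $l_g$. With probability $q_3=n/\sum_gl_g^3\le2/T^2$, send each group independently to cell $j$ with probability $b_j/n$.
\item With the remaining probability $q_4\ge\eta/2$, use a rounded symmetric vector specified below.
\end{enumerate}
The third moments of the first two components cancel. The third component contributes $\kappa$ to the third moment and $\alpha\Sigma$ to the second, where $\alpha\le Tq_3\le2/T$. The second moment still missing is
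\[
 Q:=(1-\alpha)\Sigma-(1-q_3)R-q_1(1+1/T)\Cov y .
\]
Since $3/T+4/(3B)\le\eta$, we have $0\preceq Q\preceq\Sigma$. Let $g$ be centred Gaussian with covariance $Q$, and let $M=\max_j|g_j|/b_j$. Then $4\E M^2\le C\log(2m)/B\le\eta/2$ if $\beta$ is small. The image of the measure $4M^2\diff\prob$ under $g/(2M)$ is symmetric and has second moment $Q$. Add mass at zero to bring its total to $q_4$, and use it in the fourth component.

The mixture has the required moments. Before rounding, the components 1, 2 and 4 have coordinates bounded by $b_j/2$ in absolute value. Since $B\ge8$, all counts are nonnegative integers.
\end{proof}

Equality in \eqref{eq:CS} suggests giving $D/\sigma$ the density
\[
 g_*(x):=\frac2{\pi(1+x^2)^2},
\]
which is a rescaled Student density with three degrees of freedom. It has variance one, and $\int\sqrt{g_*}=\sqrt{2\pi}$. We combine it with a logarithmic peak at a random location, in the spirit of Menshov's example \cite{Me}. For related constructions of random walks with limited independence, see \cite{Na}.

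\begin{theorem}\label{thm:low3}
As $\sigma\to\infty$, uniformly in $r$ and $n$,
\[
 \Delta_3(r,n)\ge\big((2\pi)^{-1/2}-o(1)\big)\sigma^{1/2}\log\sigma .
\]
\end{theorem}
\begin{proof}
Fix $\eps\in(0,1)$. By shrinking, truncating and discretizing $g_*$, we find $\delta\in(0,\eps]$ and positive probabilities $p_i=p_{-1-i}$, $-i_0\le i<i_0$, such that
\[
 \sum_ip_i\big((i+\tfrac12)\delta\big)^2\le(1-\eps)^2,\qquad \sum_i\sqrt{p_i\delta}\ge(1-\eps)\sqrt{2\pi}.
\]
Put $K=i_0\delta$ and fix $\eta\in(0,1)$. Below, $O$ and $o$ may depend on these choices.

Let $\lambda=\delta\sigma$ and $J_i=[i\lambda,(i+1)\lambda)$. Choose $i$ with probability $p_i$, and then $\theta$ uniformly in $J_i$. Denote the midpoint of the chosen interval by $\bar\theta$. With $M=\lfloor\sigma^{1/2}/\log\sigma\rfloor$, define on $[0,n]$
\begin{gather*}
 h:=\frac{\one_{[0,r]}}r-\frac{\one_{(r,n]}}{n-r},\qquad
 u(t):=\frac{2\,\one\{t-r\in J_i\}}{\sqrt{p_i\lambda}}\sum_{j=1}^M\sin\frac{2\pi j(r+\theta-t)}\lambda,\\
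 y:=-\theta h-(1-\eps)u .
\end{gather*}
Then $\E y(t)=0$, $\int y=0$ and $\|y\|_\infty=o(1)$.

By the addition formula for the sine, $u=\sum_l\zeta_le_l$ with the following properties. The $e_l$ are the normalized sines and cosines on the intervals $r+J_i$, and they form an orthonormal system together with $\sigma h$ and $n^{-1/2}$. The $\zeta_l$ are, up to sign, the variables $\sqrt{2/p_i}\,\one\{\theta\in J_i\}$ times $\sin(2\pi j\theta/\lambda)$ or $\cos(2\pi j\theta/\lambda)$. They are orthonormal and orthogonal to $\bar\theta$. Since $\|\bar\theta\|_2\le(1-\eps)\sigma$ and $|\theta-\bar\theta|\le\delta\sigma/2$, Bessel's inequality gives
\begin{equation}\label{eq:bessel}
 \|\langle y,f\rangle\|_2\le(1-\eps+\delta/2)\,\|f-\bar f\|\le\|f-\bar f\|,\qquad f\in L^2[0,n].
\end{equation}

Let $B=\lceil\sigma^{1/2}\rceil$ and $W=B\lceil2K\sigma/B\rceil$. Split the window $[r-W,r+W]$ into cells of length $B$, and take the two remaining parts of $[0,n]$ as outer cells. By \eqref{eq:bessel}, Lemma~\ref{lem:complete} applies, for large $\sigma$, to the integrals of $y$ over the cells. Consider the resulting sample.

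On $\mathcal G$, we have $G=-\theta+O(1)$. In the window, $N(t)$ is within $O(B)$ of $\Phi(t):=t+\int_0^ty$, and $\Phi$ has slope $1+o(1)$. Moreover, $\Phi(r+\theta)=r-(1-\eps)\Lambda+O(1)$, where
\[
 \Lambda:=\int_0^{r+\theta}u=\frac1\pi\sqrt{\frac\lambda{p_i}}\sum_{j=1}^M\frac{1-\cos(2\pi j\theta/\lambda)}j .
\]
As $0\le\Lambda=O(\sigma^{1/2}\log\sigma)$, the function $\Phi$ crosses level $r$ at distance of order $\sigma$ from the ends of the window. Hence, on $\mathcal G$,
\[
 D+G=(1-\eps+o(1))\Lambda+O(\sigma^{1/2}).
\]
Since $\log M\sim\frac12\log\sigma$,
\[
 \E\Lambda=\frac1\pi\sum_i\sqrt{p_i\lambda}\,\sum_{j=1}^M\frac1j\ge(1-\eps-o(1))\frac{\sigma^{1/2}\log\sigma}{\sqrt{2\pi}} .
\]

To control the complement of $\mathcal G$, put $Z^*=\sup_{|x|\le W}|Z(x)|$. If $\tau$ lies in the window, then $D+G\ge-Z^*$ by \eqref{eq:id}. For the outer cells, we condition on the counts. If $\tau$ lies in the left one, put $x=X(r-W)\ge W$. The conditional mean of $D$ is
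\[
 -\frac{r(x+1)}{r-W+x+1}\ge-x-1 .
\]
If $\tau$ lies in the right one, put $x=-X(r+W)>W$ and $b=n-r-W$. The conditional mean of $D$ is
\[
 W+\frac{b(x-W)}{b+x+1}\ge x-\frac{x(x+1)}b ,
\]
and here $\E X(r+W)^2\le b$. In the two cases, $|G-x|$ and $|G+x|$, respectively, are at most $Z^*$. By Lemma~\ref{lem:max}(i), for large $\sigma$,
\[
 \E(D+G;\mathcal G^c)\ge-\sqrt\eta\,\|Z^*\|_2-C\ge-C\sqrt{K\eta}\,\sigma^{1/2}\log\sigma-C .
\]
Since $\E D=\E(D+G)$, the result follows by letting $\sigma\to\infty$, then $\eta\to0$, and then $\eps\to0$.
\end{proof}

The term $\log(n/r)$ has a different origin, namely rare long gaps at the left end of the sample.

\begin{lemma}\label{lem:rec}
If $\max\{r,2\}\le n'\le n$, then $\Delta_2(r,n)\ge\Delta_2(r,n')+\log(n/n')-4$.
\end{lemma}
\begin{proof}
Split $[0,1]$ into $n-1$ equal cells, numbered $2,\dots,n$ from left to right. Put $\gamma=n/(n-1)$, and let $\prob(J=j)=\gamma/(j(j-1))$ for $j=2,\dots,n$. Place $J$ points in cell $J$, none in the earlier cells, and one in each later cell. The counts $n_j$ satisfy
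\[
 \E n_j=\frac\gamma{j-1}+\gamma\Big(1-\frac1{j-1}\Big)=\gamma,\qquad
 \E n_j(n_j-1)=\gamma,\qquad \E n_in_j=\E n_i=\gamma\quad(i<j).
\]
These are the multinomial moments, so Theorem~\ref{thm:label} provides a pairwise independent sample.

Given $J\le n'$, the first $n'-1$ cells carry the same construction with $n'$ in place of $n$, and every other cell contains one point. Replace these $n'$ points by any pairwise independent uniform sample $U'$ of size $n'$, rescaled to these cells. This does not affect \eqref{eq:fact} for $k=2$. Since $\prob(J\le n')\ge1-1/n'$, the new sample satisfies
\[
 n\E U_{r:n}\ge\Big(1-\frac1{n'}\Big)(n'-1)\E U'_{r:n'}+\sum_{j=n'+1}^n\frac{j-2}{j(j-1)}
 \ge n'\E U'_{r:n'}+\log\frac n{n'}-3 .
\]
Finally, $nr/(n+1)$ and $n'r/(n'+1)$ differ by less than one.
\end{proof}

\begin{corollary}\label{cor:two}
Formula \eqref{eq:main2} holds. If $\sigma\to\infty$ and $\log(n/r)=o(\sigma^{1/2}\log\sigma)$, then
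\[
 \Delta_2(r,n)\sim\Delta_3(r,n)\sim\frac{\sigma^{1/2}\log\sigma}{\sqrt{2\pi}} .
\]
\end{corollary}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:up2} and $\Delta_3\le\Delta_2$. Theorem~\ref{thm:low3} gives the lower bound in the second statement. For the lower bound in \eqref{eq:main2}, fix a large integer $K$ and apply Lemma~\ref{lem:rec} with $n'=\min\{n,Kr\}$. Then $\log(n/n')\ge\log(n/r)-\log K$ and $r(n'-r)/n'\ge(1-1/K)\sigma^2$. Now use Theorem~\ref{thm:low3} for $(r,n')$ if $\sigma$ is large, and $\Delta_2(r,n')\ge0$ otherwise.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[The median]
Let $n$ be odd and $r=(n+1)/2$, so that $\sigma^2\sim n/4$. For $k=2$ and $k=3$,
\[
 \sup\Big|\E U_{r:n}-\frac12\Big|\sim\frac{\log n}{4\sqrt\pi\,n^{3/4}} .
\]
For $4\le k\le cn$, the supremum has order $n^{-3/4}k^{-1/4}$. Thus the passage from $k=2$ to $k=3$ changes nothing to leading order, and the passage to $k=4$ removes the logarithm. A bias of order $1/n$ is guaranteed only if $k$ is at least a fixed fraction of $n$.
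\end{example}

\begin{example}[The minimum]
For $r=1$, we have $\sigma<1$. The largest value of $\E U_{1:n}$ is $(\log n+O(1))/n$ under pairwise independence, and it has order $1/n$ for every $k\ge4$. A similar change of order is known for the probability that a given observation is the smallest \cite{KS}.
\end{example}

\section{General marginal distributions}\label{sec:gen}

Let $Y_1,\dots,Y_n$ be $k$-wise independent with a common quantile function $Q$. Applying the distributional transform with independent auxiliary variables, we can write $Y_i=Q(U_i)$ for a $k$-wise independent uniform sample. Conversely, each such sample gives rise to admissible $Y_i$.

\begin{theorem}\label{thm:gen}
Let $0<p<1$ and $r=np+O(1)$. Suppose that $Q$ is integrable, and that it is twice differentiable at $p$ with $Q'(p)>0$. Then, for $k\in\{2,3\}$,
\[
 \sup\big|\E Y_{r:n}-Q(p)\big|\sim\frac{Q'(p)\,(p(1-p))^{1/4}}{2\sqrt{2\pi}}\;\frac{\log n}{n^{3/4}} .
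\]
There is $c'>0$ such that the supremum has order $n^{-3/4}k^{-1/4}$ uniformly for $4\le k\le c'n$. Here the constants depend on $Q$, on $p$ and on the bound for $|r-np|$.
\end{theorem}
\begin{proof}
Fix $\delta>0$ such that $|Q(u)-Q(p)-Q'(p)(u-p)|=O((u-p)^2)$ for $|u-p|\le\delta$. By \eqref{eq:tail2}, $\E(U_{r:n}-p)^2=O(n^{-1}\log n)$. For $k\ge4$, \eqref{eq:tail4} improves this to $O(n^{-1})$.

Chebyshev's inequality for $N(nu)$ gives $\prob(U_{r:n}>u)=O((1-u)/n)$ for $u\ge p+\delta$, and $\prob(U_{r:n}\le u)=O(u/n)$ for $u\le p-\delta$. Since $Q$ is monotone and integrable, the event $|U_{r:n}-p|>\delta$ contributes $O(1/n)$ to the expected error of the linear approximation. Hence
\[
 \E Y_{r:n}-Q(p)=Q'(p)\Big(\E U_{r:n}-\frac r{n+1}\Big)+O(n^{-1}\log n),
\]
and the logarithm can be omitted if $k\ge4$. It remains to apply Corollary~\ref{cor:two} and Theorems~\ref{thm:low4} and~\ref{thm:up4} to the ranks $r$ and $n+1-r$, for which $\sigma^2\sim np(1-p)$.
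\end{proof}

\end{document}
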